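\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath,amsfonts,times,fullpage}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \cE {\mathcal E}
\def \cT {\mathcal T}
\def \bP {\bar\Phi}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Exact Guarantee of a Random Linear Objective\\ for Partial Coloring in Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eldan and Singh~\cite{ES} showed that if a symmetric convex body $K\subseteq\RR^n$ has Gaussian measure at least $e^{-\eps n}$, then the maximizer of a Gaussian linear function over $K\cap[-1,1]^n$ has a constant fraction of its coordinates in $\{-1,1\}$. Their theorem requires $\eps<1.6\cdot10^{-9}$.

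We determine the worst-case fraction $\delta(\eps)$ colored by this algorithm for every $\eps>0$. It is the solution of a one-dimensional variational problem, and the guarantee holds up to an arbitrarily small loss with probability $1-e^{-\Omega(n)}$. The fraction is positive exactly when $\eps<\frac12\log\frac\pi2+\frac1\pi-\frac12=0.0441\ldots$, and it tends to $0.50\ldots>\frac12$ as $\eps\to0$.

We also find the sharp range of $\eps$ for every dilation of the cube. For this result, $K$ need not be symmetric: it is enough that its Gaussian barycenter is the origin.
\end{abstract}

\section{Introduction}

A \emph{partial coloring} is a point of $[-1,1]^n$ with $\Omega(n)$ coordinates in $\{-1,1\}$. Partial colorings underlie Spencer's theorem~\cite{Spencer} that $n$ sets on $n$ points have discrepancy $O(\sqrt n)$, and many later results; see the monograph of Bansal and Nikolov~\cite{BN}. Gluskin~\cite{Gluskin} and Giannopoulos~\cite{Gia} proved that for a small constant $\eps$, every symmetric convex body of Gaussian measure at least $e^{-\eps n}$ contains one.

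After the algorithms of Bansal~\cite{Bansal} and Lovett and Meka~\cite{LM} for set systems, two algorithms were found for a general body $K$. Rothvo\ss~\cite{Roth} projects a standard Gaussian vector $\Gamma$ onto $K\cap[-1,1]^n$. Eldan and Singh~\cite{ES} maximize $\Gamma\cdot y$ over the same set, which is a linear program when $K$ is a polytope. They prove that for $\eps<((1-\sqrt{2/\pi})/32)^4<1.6\cdot10^{-9}$, some constant fraction of the coordinates is colored with probability at least $\frac12$.

Later work has concentrated on projections. Reis and Rothvo\ss~\cite{RR} showed that repeated projections color any fixed fraction below $1$, for any constant $\eps$, once $K$ is dilated by a large enough constant. Courtade~\cite{Court} recently showed that a single projection colors $n/9000$ coordinates when $\eps\le1/18$. His result also covers certain thin sets, and replaces symmetry by a centering condition. We know of no improved analysis of the linear program, nor of an exact worst-case analysis of either algorithm.

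\subsection{Our Results}

Let $\gamma_n$ be the standard Gaussian measure on $\RR^n$. Let $g$ be a standard Gaussian variable, with density $\varphi$, distribution function $\Phi$ and tail $\bP=1-\Phi$, and put $r=\EE|g|=\sqrt{2/\pi}$. Convex bodies are compact with nonempty interior. For $\alpha>0$ let
$$x=\arg\max\{\Gamma\cdot y:\ y\in K\cap[-\alpha,\alpha]^n\},\qquad N_\alpha(K)=\#\{i:|x_i|=\alpha\}.$$
The maximizer is almost surely unique.

Call $T:\RR\to\RR$ a \emph{transport} if it is locally absolutely continuous, has $T'>0$ almost everywhere, and grows at most linearly. The relative entropy of $T(g)$ with respect to $g$ is
$$D(T)=\EE\Big[\frac{T(g)^2-1}{2}-\log T'(g)\Big].$$
For $T(t)=\rho t$ it equals $\ell(\rho):=\log\frac1\rho-\frac{1-\rho^2}2$. Let $v_\tau(t)=\max(-\tau,\min(t,\tau))$. For $\delta\in[0,1)$, choose $\tau\in(0,\infty]$ with $\PP(|g|>\tau)=\delta$ and define
\begin{equation}\label{eq:E}
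\cE(\delta)=\inf\big\{D(T):\ T\text{ is a transport and }\EE[T(g)v_\tau(g)]\le\EE|v_\tau(g)|\big\}.
\end{equation}
Let $\tau_*\approx0.671$ be the positive root of $\int_0^\tau(\varphi-\bP)=0$, and put
$$\delta_*=2\bP(\tau_*)\approx0.502,\qquad \eps_*=\ell(r)=\tfrac12\log\tfrac\pi2+\tfrac1\pi-\tfrac12=0.0441\ldots$$
We will see that $\cE$ is a decreasing bijection from $[0,\delta_*]$ onto $[0,\eps_*]$. Let $\delta(\eps)$ be its inverse, with $\delta(\eps)=0$ for $\eps>\eps_*$. Our main result is that $\delta(\eps)$ is exactly the worst-case performance of the algorithm.

\begin{theorem}\label{thm:main}
(i) For $0<\eps<\eps_*$ and $\eta>0$ there is $c>0$ such that, for every $n$ and every symmetric convex body $K\subseteq\RR^n$ with $\gamma_n(K)\ge e^{-\eps n}$,
$$\EE[N_1(K)]\ge\delta(\eps)n\qquad\text{and}\qquad\PP\big(N_1(K)\le(\delta(\eps)-\eta)n\big)\le e^{-cn}.$$
(ii) For every $\eps>0$ and $\delta'>\delta(\eps)$ there are symmetric convex bodies $K_n\subseteq\RR^n$ with $\gamma_n(K_n)\ge e^{-\eps n}$ for large $n$ and $\PP(N_1(K_n)\le\delta'n)\to1$. If $\eps>\eps_*$, one can have $\PP(N_1(K_n)=0)\to1$.
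\end{theorem}

By Corollary~\ref{cor:shape},
$$2(\eps_*-\eps)\le\delta(\eps)\le12(\eps_*-\eps)\quad\text{for }\eps\le\eps_*,\qquad \delta(\eps)>\tfrac12\quad\text{for }\eps\le10^{-7}.$$
Thus, in the whole range treated in~\cite{ES}, one linear program colors more than half of the coordinates. The threshold $\eps_*$ belongs to the algorithm and not to the existence of partial colorings. Since $\eps_*<1/18$, part (ii) and~\cite{Court} show that projection succeeds on some bodies on which the linear program colors nothing.

Our second result removes the symmetry assumption and allows any size of the cube, or equivalently any dilation of $K$. Call $K$ \emph{centered} if $\int_Ky\,d\gamma_n(y)=0$.

\begin{theorem}\label{thm:centered}
(i) Let $0<\alpha<1/r$, $0<\eps<\ell(\alpha r)$ and $0<\delta<\frac{\ell(\alpha r)-\eps}{2\log(1/(\alpha r))}$. There is $c>0$ such that every centered convex body $K\subseteq\RR^n$ with $\gamma_n(K)\ge e^{-\eps n}$ satisfies $\PP(N_\alpha(K)\le\delta n)\le2e^{-cn}$.

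(ii) If $\eps>\ell(\min(\alpha r,1))$, there are symmetric convex bodies $K_n$ with $\gamma_n(K_n)\ge e^{-\eps n}$ for large $n$ and $\PP(N_\alpha(K_n)=0)\to1$.

(iii) If $0<\alpha<r$, every centered convex body $K\subseteq\RR^n$ satisfies
$$\EE[n-N_\alpha(K)]\le\frac{\log(1/\gamma_n(K))}{\log(r/\alpha)-1+\alpha/r}.$$
\end{theorem}

The range of $\eps$ in Theorem~\ref{thm:centered} is sharp. We do not determine the exact colored fraction for non-symmetric bodies or for $\alpha\ne1$.

The analyses in~\cite{ES,Roth,Court} take a union bound over the set of colored coordinates. We instead study the dual optimum, each coordinate of which is a truncation of the corresponding coordinate of $\Gamma$. We test it against a point of $K$ that is built one coordinate at a time, as in Talagrand's proof of the Gaussian transport inequality~\cite{Tal}. Symmetry enters through a measure-increasing transformation, in the spirit of Banaszczyk~\cite{Bana}.

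Section~\ref{sec:dual} describes the dual optimum, and Section~\ref{sec:1d} solves the problem~\eqref{eq:E}. We prove Theorem~\ref{thm:main}(i) in Section~\ref{sec:rec}, part (ii) of both theorems in Section~\ref{sec:ex}, and the rest of Theorem~\ref{thm:centered} in Section~\ref{sec:cent}.

\section{The dual of the linear program}\label{sec:dual}

Let $K$ contain the origin in its interior, and let $h_K(v)=\max_{y\in K}v\cdot y$. By convex duality, for $z\in\RR^n$,
$$\max\{z\cdot y:\ y\in K\cap[-\alpha,\alpha]^n\}=\min_v\big(h_K(v)+\alpha\|z-v\|_1\big).$$
Let $\nu=\nu(z)$ be the minimizer of least Euclidean norm, and put
$$\lambda=z-\nu,\qquad I=I(z)=\{i:\lambda_i\ne0\}.$$
The map $\nu$ is positively homogeneous. It is Borel, being the pointwise limit of the continuous minimizers obtained by adding $\|v\|^2/j$ to the objective. Complementary slackness, and comparison with $v=0$, give for any maximizer $x$
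\begin{equation}\label{eq:slack}
x\cdot\nu=h_K(\nu),\qquad x_i=\alpha\sign\lambda_i\ \text{ for }i\in I,\qquad h_K(\nu)+\alpha\|\lambda\|_1\le\alpha\|z\|_1.
\end{equation}
In particular $N_\alpha(K)\ge|I(\Gamma)|$. The \emph{cell} of $z$ is the set of $z'$ with $\sign(z'_i-\nu_i(z))=\sign\lambda_i(z)$ for all $i$, where $\sign0=0$.

\begin{lemma}\label{lem:cell}
The map $\nu$ is constant on each cell, so the cells partition $\RR^n$. If all coordinates except $z_i$ are fixed, there are $-\infty\le\tau^-\le\tau^+\le\infty$ such that $\nu_i=\max(\tau^-,\min(z_i,\tau^+))$. Each of the half-lines $\{z_i>\tau^+\}$ and $\{z_i<\tau^-\}$ lies in a single cell.
\end{lemma}

\begin{proof}
Let $z'$ be in the cell of $z$. The dual objectives for $z$ and $z'$ differ by a constant near $\nu(z)$. So $\nu(z)$ is a local, hence global, minimizer for $z'$, and the two sets of minimizers agree near it. It therefore has locally, hence globally, the least norm.

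If $\lambda_i>0$ for some value of $z_i$, then the cell contains the half-line on which the $i$-th coordinate exceeds $\nu_i$. Any two such half-lines meet, so they coincide. The case $\lambda_i<0$ is the same, and $\nu_i=z_i$ elsewhere.
\end{proof}

\section{A one-dimensional problem}\label{sec:1d}

Inside an expectation, a function on $\RR$ is evaluated at $g$. The Mills ratio
$$R(t)=\frac{\bP(t)}{\varphi(t)}=\int_0^\infty e^{-tu-u^2/2}du$$
is decreasing and convex, with $R(0)=1/r$ and $|R'(t)|\varphi(t)=\int_t^\infty\bP$. We use two classical facts on $[0,\infty)$: one has $R(t)\ge2/(t+\sqrt{t^2+4})$ by Birnbaum~\cite{Birn}, and $1/R$ is convex by Sampford~\cite{Samp}.

Since $\varphi-\bP=(1-R)\varphi$, the root $\tau_*$ is unique, and $\EE[gv_\tau]>\EE|v_\tau|$ exactly when $\tau>\tau_*$. From $\Phi(0.67)=0.74857\ldots$ and $\varphi(0.67)=0.31873\ldots$ we get $\tau_*>0.67$ and $R(\tau_*)<0.789$. Put
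$$\beta_*=1/r-r=0.45542\ldots$$

The first lemma solves a Lagrangian form of~\eqref{eq:E}, allowing different truncation levels on the two sides.

\begin{lemma}\label{lem:TW}
Let $0\le\beta\le\beta_*$, $\tau_1,\tau_2\in[0,\infty]$ and $W(t)=\beta\max(-\tau_2,\min(t,\tau_1))$. There is a transport $T_W$ with the following properties, where $S(W)=D(T_W)+\EE[T_WW]$.
\begin{enumerate}
\item[(a)] $r\le T_W'\le1$, and $\EE[(T_W+W)u]=\EE[u'/T_W']$ for every locally absolutely continuous $u$ of at most linear growth with $\EE|u'|<\infty$.
\item[(b)] For every transport $Y$, with $u=Y-T_W$, one has $D(Y)+\EE[YW]\ge S(W)+\frac12\EE u^2$. If $Y'\le1$, one may add $\frac12\EE u'^2$ to the right side.
\item[(c)] If $\tau_1=\tau_2$, then $T_W$ is odd, and convex on $[0,\infty)$.
\item[(d)] $|T_W(0)|\le1/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ minimize the strictly convex functional $\EE[\frac12p'^2+\frac12p^2-\log p-pW']$ over all $p\ge\frac12$ in the Sobolev space $H^1(\gamma_1)$. Let $p_\beta\in[1,1/r]$ solve $p_\beta-1/p_\beta=\beta$. Since $0\le W'\le\beta$, truncation to $[1,p_\beta]$ does not increase the functional, so $1\le p\le p_\beta$. The Euler--Lagrange equation is
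\begin{equation}\label{eq:EL}
(\varphi p')'=(p-1/p-W')\varphi,\qquad \varphi p'\to0\ \text{ at }\pm\infty.
\end{equation}
In particular $p'$ is bounded. Put $T_W(t)=tp(t)-p'(t)-W(t)$. Then~\eqref{eq:EL} gives $T_W'=1/p$, and integration by parts gives (a). By (a),
$$D(Y)+\EE[YW]-S(W)=\tfrac12\EE u^2+\EE\Big[\frac{Y'-T_W'}{T_W'}-\log Y'+\log T_W'\Big].$$
This gives (b), since $-\log$ is convex and has second derivative at least $1$ on $(0,1]$.

As $0\le p-1/p\le\beta$, the function $\varphi p'$ is nonincreasing on $(-\tau_2,\tau_1)$ and nondecreasing outside this interval. If $\tau_1=\tau_2$, then $p$ is even and $p'(0)=0$. So $p'\le0$ on $[0,\infty)$, which gives (c).

For $W_1(t)=\beta\min(t,0)$ the same argument gives $p'\le0$ on all of $\RR$. Hence $T_1=T_{W_1}$ is convex, and by (a) with $u=1$,
$$T_1(0)\le\EE T_1=-\EE W_1=\beta\varphi(0)<1/5.$$
In general $W\ge W_1$. Applying (a) to both maps with $u=(T_W-T_1)_+$ gives
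$$\EE u^2\le\EE[(T_W+W-T_1-W_1)u]=\EE[(1/T_W'-1/T_1')u']\le0.$$
So $T_W(0)\le T_1(0)<1/5$. The lower bound in (d) follows by reflection.
\end{proof}

Until the end of Section~\ref{sec:rec} we fix $\delta_0\in(0,\delta_*)$, and $\tau_0>\tau_*$ with $2\bP(\tau_0)=\delta_0$.

\begin{lemma}\label{lem:beta}
There is $\beta\in(0,\beta_*]$ such that, with $W_0=\beta v_{\tau_0}$ and $T_0=T_{W_0}$,
$$\EE[T_0v_{\tau_0}]=\EE|v_{\tau_0}|,\qquad \cE(\delta_0)=D(T_0)=S(W_0)-\EE|W_0|.$$
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:TW}(b) twice shows that $W\mapsto T_W$ is $1$-Lipschitz in $L^2(\gamma_1)$. So $f(\beta)=\EE[T_{\beta v_{\tau_0}}v_{\tau_0}]-\EE|v_{\tau_0}|$ is continuous. Since $\tau_0>\tau_*$, we have $f(0)>0$. By Lemma~\ref{lem:TW}(a), $f(\beta_*)\le B(\tau_0)$, where
$$B(\tau)=\tfrac1r\PP(|g|<\tau)-\beta_*\EE v_\tau^2-\EE|v_\tau|,\qquad B'(\tau)=2\bP(\tau)\Big(\frac1{rR(\tau)}-1-2\beta_*\tau\Big).$$
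The last factor is convex and vanishes at $0$, so $B$ first decreases and then increases. As $B(0)=B(\infty)=0$, we get $B\le0$. Choose $\beta$ with $f(\beta)=0$. Then $T_0$ is feasible in~\eqref{eq:E}, and every feasible $Y$ satisfies
\[D(Y)\ge D(Y)+\EE[YW_0]-\EE|W_0|\ge S(W_0)-\EE|W_0|=D(T_0).\qedhere\]
\end{proof}

We keep this $\beta$ and $T_0$. For $t\ge0$ put
$$U(t)=\frac1{\varphi(t)}\int_t^\infty(T_0-1)\varphi,\qquad s=\beta U(\tau_0),\qquad a=\cE(\delta_0)+s\delta_0.$$
The quantity $U(t)+R(t)$ is the average of $T_0(u)/u$ over $[t,\infty)$ with weight $u\varphi(u)$. By Lemma~\ref{lem:TW}(a) and (c), it is nondecreasing in $t$ and at most $1$. So $U$ is strictly increasing. Since $\int_0^{\tau_0}U\varphi=\frac12f(\beta)=0$, we obtain $0<s\le\beta$. Finally, for $\tau\in[0,\infty]$ let
$$\chi(\tau)=\int_{\tau_0}^\tau\big(R(\tau_0)-R(t)\big)\varphi(t)\,dt\ \ge0.$$
We will need the estimate
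\begin{equation}\label{eq:chi0}
\chi(0)\ge\int_0^{\tau_*}(R-R(\tau_*))\varphi=(1-R(\tau_*))(\Phi(\tau_*)-\tfrac12)>0.211\cdot0.248>0.052.
\end{equation}

The next lemma says that no other pair of truncation levels does better than $\tau_1=\tau_2=\tau_0$.

\begin{lemma}\label{lem:line}
For all $\tau_1,\tau_2\in[0,\infty]$, the function $W(t)=\beta\max(-\tau_2,\min(t,\tau_1))$ satisfies
$$S(W)-\EE|W|+s\bP(\tau_1)+s\bP(\tau_2)\ \ge\ a+\tfrac\beta5\big(\chi(\tau_1)+\chi(\tau_2)\big).$$
\end{lemma}

\begin{proof}
Let $u=T_W-T_0$ and $w(t)=\frac3{16}(t^2+4)$. Expanding $\EE(u'-gu/4)^2\ge0$ and integrating by parts gives $\EE[u^2+u'^2]\ge\EE[wu^2]$. Lemma~\ref{lem:TW}(b), applied to $W_0$ and $Y=T_W$, then gives
\begin{align*}
S(W)&\ge S(W_0)+\tfrac12\EE[wu^2]+\EE[(u+T_0)(W-W_0)]\\
&\ge S(W_0)+\EE[T_0(W-W_0)]-\tfrac12\EE[(W-W_0)^2/w].
\end{align*}
Split the expectations at $0$. The left side of the lemma minus $a$ is then at least the sum, over $\tau=\tau_1,\tau_2$, of
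\begin{equation}\label{eq:two}
\beta\int_{\tau_0}^\tau(U-U(\tau_0))\varphi\ -\ \frac{\beta^2}2\int_0^\infty\frac{(v_\tau-v_{\tau_0})^2}{w}\,\varphi.
\end{equation}
Since $U+R$ is nondecreasing, the first term is at least $\beta\chi(\tau)$.

For the second term, let $b=2/(t+\sqrt{t^2+4})$. Then $Rw\ge bw=\frac3{16}(1+b^2)^2/b\ge1/\sqrt3$, so $\beta/w\le\sqrt3\beta_*R\le\frac45R$. It remains to show that
$$\psi(\tau):=\frac12\int_0^\infty(v_\tau-v_{\tau_0})^2\,\bP\le\chi(\tau).$$
Both sides vanish at $\tau_0$. For $\tau>\tau_0$, convexity of $R$ gives $\psi'(\tau)=(\tau-\tau_0)|R'(\tau)|\varphi(\tau)\le\chi'(\tau)$. For $\tau<\tau_0$,
$$-\psi'(\tau)=\int_\tau^{\tau_0}|R'|\varphi\le\varphi(\tau)(R(\tau)-R(\tau_0))=-\chi'(\tau).$$
Hence~\eqref{eq:two} is at least $\beta\chi(\tau)/5$.
\end{proof}

\begin{corollary}\label{cor:shape}
We have $a\le\eps_*$. On $[0,\delta_*]$ the function $\cE$ is continuous and convex, and decreases strictly from $\eps_*$ to $0$. Moreover $2(\eps_*-\eps)\le\delta(\eps)\le12(\eps_*-\eps)$ for $\eps\le\eps_*$, and $\delta(10^{-7})>\frac12$.
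\end{corollary}

\begin{proof}
For any transport, $\EE[gT]=\EE T'$, so Cauchy--Schwarz and Jensen give $D(T)\ge\ell(\EE[gT])$. Thus $\cE(0)=\ell(r)=\eps_*$.

If $Y$ is feasible for $\cE(\delta)$, then Lemma~\ref{lem:line} with $W=\beta v_\tau$ gives $D(Y)\ge S(W)-\EE|W|\ge a-s\delta$. So $a-s\delta$ is a supporting line of $\cE$ at $\delta_0$, with slope in $[-\beta_*,0)$, and $a\le\cE(0)$. As $\delta_0$ was arbitrary, $\cE$ is convex and strictly decreasing on $(0,\delta_*)$.

As $\delta_0\to0$, the bound $|T_0(t)|\le|t|$ gives $\EE[gT_0]\to r$, so $\cE(\delta_0)\to\eps_*$. As $\delta_0\to\delta_*$, linear maps with slope tending to $1$ are feasible, so $\cE(\delta_0)\to0=\cE(\delta_*)$. The two linear bounds follow from $\beta_*<\frac12$ and from convexity, as $\delta_*/\eps_*<12$.

For $\delta=\frac12$ we have $\tau=0.6744\ldots$, $\EE[gv_\tau]=\frac12$ and $\EE|v_\tau|=0.49957\ldots$. By Lemma~\ref{lem:TW}(b) with $W=0$, a feasible $Y$ has $D(Y)\ge\frac12\EE(Y-g)^2\ge0.0004^2/(2\tau^2)>10^{-7}$.
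\end{proof}

\section{A coordinate-by-coordinate argument for the symmetric case}\label{sec:rec}

In this section $\alpha=1$. Let $\cT$ be the set of Borel maps $T:\RR\to\RR$ with $|T(t)|\le|t|+1$. Write $T^-(t)=-T(-t)$ and $t_-=\max(-t,0)$. Define
\begin{gather*}
\kappa(y,t,\tau)=\beta(y-1)(t-\tau)-2\beta t_--s,\qquad k_T(\tau)=\int_\tau^\infty\kappa(T(t),t,\tau)\varphi(t)\,dt,\\
\cost(T)=a+\beta\,\EE[|g|-gT]+\sup_{\tau\in\RR}k_T(\tau)+\sup_{\tau\in\RR}k_{T^-}(\tau).
\end{gather*}
Both suprema are nonnegative, as is seen by letting $\tau\to\infty$. The cost is convex and bounded below on $\cT$, and $\cost(T^-)=\cost(T)$.

The reason for this definition is that $\Pi_i(y):=\beta(y-x_i)\nu_i+s\mathbf 1_{i\in I}$ satisfies, by~\eqref{eq:slack},
\begin{equation}\label{eq:Pi}
\Pi_i(y)\ge\beta(yz_i-|z_i|)-\kappa(y,z_i,\nu_i)\mathbf 1_{\lambda_i>0}-\kappa(-y,-z_i,-\nu_i)\mathbf 1_{\lambda_i<0}.
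\end{equation}
With Lemma~\ref{lem:cell}, this gives $\EE\,\Pi_i(T(\Gamma_i))\ge a-\cost(T)$. On the other hand, $(y-x)\cdot\nu\le0$ for all $y\in K$. So a point of $K$ built from maps of small total cost forces $I$ to be large.

\subsection{The main lemma for the recursion}

For a bounded log-concave function $F:\RR^{i-1}\times\RR\to[0,\infty)$, put
$$\widetilde F(y)=\sup_{T\in\cT}\exp\big(\EE\log F(y,T(g))-\cost(T)\big),\qquad y\in\RR^{i-1}.$$

\begin{lemma}\label{lem:main}
If $F$ is even, bounded and log-concave, then so is $\widetilde F$, and $\int\widetilde F\,d\gamma_{i-1}\ge\int F\,d\gamma_i$.
\end{lemma}

The inequality does not hold fiber by fiber, since $\widetilde F(y)=0$ when $F(y,\cdot)$ is supported in $(1,\infty)$. We will show that fibers whose mass is moderately off center have a surplus, and that by symmetry the total surplus covers the total deficit. Define
$$\omega(d)=\begin{cases}0,&0\le d\le\frac15,\\ \Phi(d)-\Phi\big(\frac15+\frac29(d-\frac15)\big),&\frac15<d<1,\\ -\bP(d),&1\le d\le\infty.\end{cases}$$
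By concavity of $\Phi$ on $[0,\infty)$,
\begin{equation}\label{eq:omega}
\int_0^1\omega\ge\big[t\Phi(t)+\varphi(t)\big]_{1/5}^1-\tfrac45\Phi(\tfrac{13}{45})>0.5764-0.4910>0.0834>\int_1^\infty\bP.
\end{equation}

\begin{lemma}\label{lem:fiber}
Let $G:\RR\to[0,\infty)$ be bounded and log-concave. Let $d(l)$ be the distance from $0$ to the interval $\{G>l\}$, with $d(l)=\infty$ if it is empty. Then
$$\widetilde G\ge\int G\,d\gamma_1+\int_0^\infty\omega(d(l))\,dl.$$
\end{lemma}

\begin{proof}
For $t\in(\frac15,1)$ let $J_t=[t,\min(1,\frac15+\frac92(t-\frac15))]$ and $J_{-t}=-J_t$. For all other $t$ let $J_t=\{t\}$. Put
$$M=\sup_{[-1,1]}G,\qquad G^\flat(t)=\min\Big(M,\ \sup_{J_t}G\Big),\qquad Z=\int G^\flat d\gamma_1.$$
For $l<M$, the set $\{G^\flat>l\}$ is an interval containing $\{G>l\}$. If $\frac15<d(l)<1$, it contains an additional interval of measure $\omega(d(l))$. If $d(l)\ge1$, which includes all $l\ge M$, then $\gamma_1(G>l)\le-\omega(d(l))$. So $Z$ is at least the right side of the lemma, and it suffices to prove $\widetilde G\ge Z$. We may assume $M=1$.

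A constant map with value in $[-1,1]$ has $k_T,k_{T^-}\le0$. Its cost is therefore at most $a+\beta r\le\eps_*+\beta_*r<0.408<\log1.51$. Hence $\widetilde G\ge1/1.51$, and we may assume $Z>1/1.51$.

Let $Y$ be the increasing map such that $Y(g)$ has density $G^\flat/Z\le1.51$ with respect to $\gamma_1$. From $\bP(|t|+1)\le e^{-1/2}\bP(|t|)$ we get $|Y(t)|\le|t|+1$. As $G^\flat$ is unimodal, $Y$ is a transport. Given $\xi>0$, use the unimodality of $G$ to choose a Borel map $T$ with $T(t)\in J_{Y(t)}$ and $G(T)\ge e^{-\xi}G^\flat(Y)$. Then $T\in\cT$, and
$$\EE\log G(T)\ge\EE\log G^\flat(Y)-\xi=\log Z+D(Y)-\xi.$$
It remains to prove that $\cost(T)\le D(Y)$.

First let $\tau_1,\tau_2\ge0$, and let $W$ be as in Lemma~\ref{lem:line}. We claim that pointwise
\begin{equation}\label{eq:point}
\tfrac12(Y-T_W)^2+(T-Y)W\ge0.
\end{equation}
By reflection, it is enough to consider a point $t<0$ with $T(t)>Y(t)$. There $Y>\frac15$, $T-Y\le\frac72(Y-\frac15)$ and $|W|\le\beta_*|t|$. Also $T_W\le\frac15-r|t|$, by Lemma~\ref{lem:TW}(a) and (d). So $\frac12(Y-T_W)^2\ge2r|t|(Y-\frac15)$, and~\eqref{eq:point} follows from $2r/\beta_*=4/(\pi-2)>\frac72$.

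Lemma~\ref{lem:TW}(b) and~\eqref{eq:point} give $D(Y)+\EE[TW]\ge S(W)$. By Lemma~\ref{lem:line},
\begin{align}
a+\beta\EE[|g|-gT]+k_T(\tau_1)+k_{T^-}(\tau_2)&=a+\EE|W|-\EE[TW]-s\bP(\tau_1)-s\bP(\tau_2)\notag\\
&\le D(Y)-\tfrac\beta5\big(\chi(\tau_1)+\chi(\tau_2)\big).\label{eq:pos}
\end{align}

Now let $\tau<0$. We have
$$-k_T'(\tau)=\beta\,\EE[(T-1)\mathbf 1_{g>\tau}]-(2\beta|\tau|+s)\varphi(\tau).$$
Since $T\le\max(Y,1)$, we have $\EE(T-1)_+\le1.51\int_1^\infty\bP<0.126$. Also $T\le\frac15$ whenever $Y\le\frac15$, and this event has probability at least $1-1.51\bP(\frac15)>0.364$. So for $\tau\le-1$,
$$\EE[(T-1)\mathbf 1_{g>\tau}]\le0.126-0.8(0.364-0.159)<0.$$
The function $t\varphi(t)$ increases on $[0,1]$, and $\varphi>0.39$ on $[0,0.17]$. Therefore, for every $\tau<0$,
$$k_T(\tau)-k_T(0)\le\beta\int_0^1\big(0.126-2t\varphi(t)\big)_+dt\le\beta\,\frac{0.126^2}{4\cdot0.39}<0.0102\,\beta<\tfrac\beta5\chi(0),$$
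where the last step is~\eqref{eq:chi0}. The same bound holds for $T^-$. Together with~\eqref{eq:pos}, this proves $\cost(T)\le D(Y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The function $\EE\log F(y,T(g))-\cost(T)$ is jointly concave in $(y,T)$, bounded above, and invariant under $(y,T)\mapsto(-y,T^-)$. This gives the first assertion.

Let $d(y,l)$ be the distance from $0$ to $\{t:F(y,t)>l\}$. Let $\mu$ be the image of the measure $d\gamma_{i-1}(y)\,dl$ on $\RR^{i-1}\times(0,\infty)$ under $d$. By Lemma~\ref{lem:fiber}, it suffices to show that $\int\omega\,d\mu\ge0$. For $b>0$ put
$$L(b)=\mu([0,b)),\qquad P_b(u)=\int\sup_{|t-u|<b}F(y,t)\,d\gamma_{i-1}(y),$$
so that $P_b(0)=L(b)$. By Pr\'ekopa's theorem~\cite{Prek}, that marginals of log-concave functions are log-concave, $P_b$ is log-concave. It is also even, so it is largest at $0$.

Let $0<u<b$. An interval at distance $d$ from the origin meets exactly $\mathbf 1_{d<b+u}+\mathbf 1_{d<b-u}$ of the two intervals $(u-b,u+b)$ and $(-u-b,-u+b)$. Hence
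$$L(b+u)+L(b-u)=P_b(u)+P_b(-u)\le2L(b).$$
So the monotone function $L$ is concave, and $\mu$ has a nonincreasing density on $(0,\infty)$. The function $\omega$ is nonnegative on $[0,1)$, nonpositive on $[1,\infty)$, and has positive integral by~\eqref{eq:omega}. Therefore $\int\omega\,d\mu\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

To obtain the tail bound, we run the recursion after conditioning on a bad event. Let $A$ be a Borel union of cells with $\gamma_n(A)>0$, and let $Q$ be the law of $\Gamma$ conditioned on $A$. For a fixed $i$, write $\EE'$ for expectation under $Q$ given $\Gamma_1,\dots,\Gamma_{i-1}$. Let $q$ be the conditional density of $\Gamma_i$ with respect to $\gamma_1$, and put $H_i=\int q\log q\,d\gamma_1$. By the chain rule,
$$\sum_i\EE_QH_i=H:=\log(1/\gamma_n(A)).$$

\begin{lemma}\label{lem:robust}
For every $\xi>0$ there is $C_\xi$ with the following property. For each $T\in\cT$ of finite cost there is a map $\bar T$ such that $\EE'f(\bar T(\Gamma_i))\ge\EE f(T(g))$ for all concave $f:\RR\to[-\infty,\infty)$, and
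$$\EE'\,\Pi_i(\bar T(\Gamma_i))\ge a-\cost(T)-\xi(1+\EE'|\lambda_i|)-C_\xi H_i.$$
\end{lemma}

\begin{proof}
Below, $C$ denotes absolute constants. Put $\zeta=\int(1+t^2)|q-1|\,d\gamma_1$. We use the weighted Pinsker inequality of Bolley and Villani~\cite{BV}: for every measurable $\phi\ge0$,
$$\int\phi\,|q-1|\,d\gamma_1\le\Big(\tfrac32+\log\int e^{2\phi}d\gamma_1\Big)\big(\sqrt{H_i}+\tfrac12H_i\big).$$
With $\phi=(1+t^2)/8$, it gives $\zeta\le C(\sqrt{H_i}+H_i)$.

For $\tau<0$ we have $(g-\tau)_+=|\tau|+g+(\tau-g)_+$, and so $k_T(\tau)$ is within $C$ of $\beta|\tau|(\EE T-1)$. Finite cost thus forces $|\EE T|\le1$, and then $k_T,k_{T^-}\le C$ everywhere. Let $\zeta_0>0$ be a small number, depending only on $\xi$, to be chosen later.

If $\zeta>\zeta_0$, let $\bar T$ be the constant $\EE T$. Jensen's inequality gives the first property. By~\eqref{eq:Pi}, $\Pi_i(\bar T)\ge-2\beta|\Gamma_i|$. Since $a-\cost(T)\le C$, the loss is at most $C(1+\zeta)\le C_\xi H_i$.

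Suppose that $\zeta\le\zeta_0$. By Lemma~\ref{lem:cell}, both $\nu_i$ and $\mathbf 1_A$ are constant along each half-line $\{\lambda_i>0\}$. So there is a measure $m$ on $\RR$ such that, for integrable $f$,
\begin{equation}\label{eq:m}
\EE'[f(\Gamma_i,\nu_i)\mathbf 1_{\lambda_i>0}]=\int\!\!\int_\tau^\infty f(t,\tau)\varphi(t)\,dt\,dm(\tau).
\end{equation}
The reflected statement holds for $\lambda_i<0$. For $b>0$, taking $f=\mathbf 1_{t>b}$ shows that $m((-\infty,b])\le1+\zeta/\bP(b)$. For $t>\tau>b$ we have $\kappa(T(t),t,\tau)\le C(1+t^2)$. Therefore
$$\int k_T\,dm\le\sup k_T+e,\qquad e:=\frac{C\zeta}{\bP(b)}+C\int_b^\infty(1+t^2)\varphi(t)\,dt,$$
and~\eqref{eq:Pi} gives $\EE'\Pi_i(T(\Gamma_i))\ge a-\cost(T)-Ce$.

We now adjust $T$. If $q=1$ almost everywhere, take $\bar T=T$. Otherwise let $\bar y$ be the mean of $T$ under the normalized measure $(1-q)_+\gamma_1$, and put
$$\bar T=T\ \text{ on }\{q\le1\},\qquad \bar T=\frac{T+(q-1)\bar y}{q}\ \text{ on }\{q>1\}.$$
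Two applications of Jensen's inequality give the first property. Let $\Delta=|\bar T-T|$. Then $q\Delta=(q-1)_+|\bar y-T|$. As $(q-1)_+$ and $(1-q)_+$ have the same integral, Cauchy--Schwarz gives $\int(1+|t|)q\Delta\,d\gamma_1\le4\zeta$. In particular $\int\Delta\,d\gamma_1\le4\zeta$, because $\Delta$ vanishes on $\{q\le1\}$.

In~\eqref{eq:m}, use $t-\tau\le|t|+\tau_-$ and $\tau_-\le\EE(g-\tau)_+$. Adding the reflected estimate, we get
$$\EE'[\Delta(\Gamma_i)|\lambda_i|]\le\EE'[\Delta(\Gamma_i)|\Gamma_i|]+\EE'|\lambda_i|\int\Delta\,d\gamma_1.$$
Since $|\nu_i|\le|\Gamma_i|+|\lambda_i|$, replacing $T$ by $\bar T$ changes $\EE'\Pi_i$ by at most $8\zeta(1+\EE'|\lambda_i|)$. Choosing first $b$ large and then $\zeta_0$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $\delta_0=\delta(\eps)$, so that $a=\eps+s\delta_0$. Put $F_n=\mathbf 1_K$ and $F_{i-1}=\widetilde{F_i}$. These functions have bounded support, and by Lemma~\ref{lem:main} the number $F_0$ is at least $\gamma_n(K)$. Define
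$$V_i=\sup_{y\in\RR^i}\Big(\log F_i(y)+\beta\sum_{j\le i}y_j\,\EE_Q[\nu_j\mid\Gamma_1,\dots,\Gamma_i]\Big).$$
Then $V_0\ge-\eps n$, and $V_n=\beta h_K(\nu)=\beta\,x\cdot\nu$.

Condition on $\Gamma_1,\dots,\Gamma_{i-1}$, and fix $y\in\RR^{i-1}$ and $T\in\cT$ of finite cost. Test the supremum defining $V_i$ at the point $(y,\bar T(\Gamma_i))$. Lemma~\ref{lem:robust} gives
\begin{align*}
\EE'V_i\ge{}&\EE\log F_i(y,T(g))-\cost(T)+\beta\sum_{j<i}y_j\EE'\nu_j\\
&+a+\EE'[\beta x_i\nu_i-s\mathbf 1_{i\in I}]-\xi(1+\EE'|\lambda_i|)-C_\xi H_i.
\end{align*}
The supremum of the first line over $y$ and $T$ is $V_{i-1}$. Take expectations and sum over $i$. The terms $\beta\,\EE_Q[x\cdot\nu]$ cancel, and we obtain
$$s\,\EE_Q|I|\ge(a-\eps)n-\xi(n+\EE_Q\|\lambda\|_1)-C_\xi H.$$
By~\eqref{eq:slack} and the entropy inequality, $\EE_Q\|\lambda\|_1\le\EE_Q\|\Gamma\|_1\le H+n\log\EE e^{|g|}\le H+2n$. Thus
$$s\,\EE_Q|I|\ge s\delta_0n-3\xi n-(C_\xi+\xi)H.$$

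Taking $A=\RR^n$ and letting $\xi\to0$ proves the bound on the expectation. Next let $A=\{z:|I(z)|\le(\delta_0-\eta)n\}$, which is a union of cells. If $\gamma_n(A)>0$, taking $\xi=s\eta/6$ gives $H\ge cn$ with $c=s\eta/(2C_\xi+2\xi)$. Since $N_1(K)\ge|I|$, the proof is complete.
\end{proof}

\section{Bodies on which the algorithm does no better}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{thm:centered}(ii)]
Let $\rho=\min(\alpha r,1)$, and choose $\theta<1$ with $\ell(\theta^2\rho)<\eps$. With $B^n$ the Euclidean unit ball, put
$$K_n=\conv\big([-\theta\alpha,\theta\alpha]^n\cup\theta^2\rho\sqrt n\,B^n\big).$$
By Cram\'er's theorem, the ball alone has measure $e^{-(\ell(\theta^2\rho)+o(1))n}$. With probability tending to $1$, we have $\theta\alpha\|\Gamma\|_1>\theta^2\rho\sqrt n\|\Gamma\|$. In that case the maximizer of $\Gamma\cdot y$ over $K_n$ is $\theta\alpha\sign(\Gamma)$, which lies in the interior of $[-\alpha,\alpha]^n$.
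\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The last assertion is the case $\alpha=1$ above. For the first, choose $\delta_0$ with $\delta(\eps)<\delta_0<\min(\delta',\delta_*)$, and let $\tau_0$ and $T_0$ be as in Lemma~\ref{lem:beta}. Since $D(T_0)<\eps$, there is $\theta<1$ with $D(\theta^2T_0)<\eps$. Put $k=\lfloor\delta_0n\rfloor$.

Let $A_n$ be the set of $z\in\RR^n$ for which the $|z_i|$ are distinct and nonzero, and have empirical distribution within $\eta_n$ of the law of $|g|$ in the quadratic Wasserstein distance. By the law of large numbers, we can choose $\eta_n\to0$ so that $\gamma_n(A_n)\to1$.

For $z\in A_n$, let $v(z)$ be obtained by applying $v_\tau$ to each coordinate, where $\tau$ is the $(k+1)$-st largest of the $|z_i|$. This $\tau$ tends to $\tau_0$ uniformly on $A_n$. Let $x(z)_i=\sign z_i$ for the $k$ largest values of $|z_i|$, and $x(z)_i=\theta\sign z_i$ for the others. Define
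$$K_n=\{y:\ y\cdot v(z)\le x(z)\cdot v(z)\ \text{ for all }z\in A_n\}.$$
The set $A_n$ is invariant under signed permutations, so $K_n$ is symmetric and bounded. It contains $[-\theta,\theta]^n$. By the rearrangement inequality, it also contains $x(z)$ for every $z\in A_n$. For such $z$ and any $y\in K_n\cap[-1,1]^n$,
$$y\cdot z\le x(z)\cdot v(z)+\|z-v(z)\|_1=x(z)\cdot z.$$
So, almost surely, $N_1(K_n)=k$ whenever $\Gamma\in A_n$.

It remains to bound the measure. Apply $T_0$ to vectors coordinatewise. It is odd, increasing and Lipschitz, so the rearrangement inequality gives, uniformly in $z,z'\in A_n$,
$$T_0(z')\cdot v(z)\le\big(\EE[T_0v_{\tau_0}]+o(1)\big)n=\big(\EE|v_{\tau_0}|+o(1)\big)n.$$
On the other hand, $x(z)\cdot v(z)\ge\theta(\EE|v_{\tau_0}|-o(1))n$. Thus $\theta^2T_0(A_n)\subseteq K_n$ for large $n$. The law of $\theta^2T_0(\Gamma)$ has relative entropy $nD(\theta^2T_0)$ with respect to $\gamma_n$. By the data processing inequality,
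$$nD(\theta^2T_0)\ge\gamma_n(A_n)\log(1/\gamma_n(K_n))-\log2.$$
Hence $\gamma_n(K_n)\ge e^{-\eps n}$ for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:centered}}\label{sec:cent}

We use the functional Santal\'o inequality of Ball and of Artstein-Avidan, Klartag and Milman~\cite{AKM}, in the form proved by Lehec~\cite{Lehec}.

\begin{theorem}\label{thm:santalo}
Let $f_1,f_2\ge0$ be Borel functions on $\RR^n$ with $f_1(y)f_2(z)\le e^{-y\cdot z}$ for all $y,z$. If $f_1$ has its barycenter at the origin, then $\int f_1\int f_2\le(2\pi)^n$.
\end{theorem}

A centered body contains the origin in its interior, so Section~\ref{sec:dual} applies. Both remaining parts of Theorem~\ref{thm:centered} come from the following inequality.

\begin{lemma}\label{lem:sant}
If $K$ is centered and $t>0$, then $\EE\big[(1+t)^{n-|I(\Gamma)|}e^{-th_K(\nu(\Gamma))}\big]\le1/\gamma_n(K)$.
\end{lemma}

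\begin{proof}
Let $\Psi(z)=\max_{y\in K}(y\cdot z-\|y\|^2/2)$. Theorem~\ref{thm:santalo} with $f_1(y)=\mathbf 1_K(y)e^{-\|y\|^2/2}$ gives $\int e^{-\Psi}\le(2\pi)^{n/2}/\gamma_n(K)$.

Consider the map $\Lambda(z)=z+t\nu(z)=(1+t)\nu(z)+\lambda(z)$. By homogeneity and Lemma~\ref{lem:cell}, $\nu(\Lambda(z))=(1+t)\nu(z)$, so $\Lambda$ is injective. Fix a sign pattern of $\lambda$, with support $I$. Two cells with this pattern and the same coordinates outside $I$ intersect, and hence coincide. So on the set where $\lambda$ has this pattern, $\nu_I$ is a function of $z_{I^c}$, and
$$\Lambda(z_{I^c},z_I)=\big((1+t)z_{I^c},\ z_I+t\nu_I(z_{I^c})\big).$$
By Fubini's theorem, $\Lambda$ multiplies Lebesgue measure on this set by $(1+t)^{n-|I|}$. Since $\Psi(z+t\nu)\le\|z\|^2/2+th_K(\nu)$, we conclude that
\[\int e^{-\Psi}\ge\int(1+t)^{n-|I(z)|}e^{-th_K(\nu(z))-\|z\|^2/2}\,dz.\qedhere\]
\end{proof}

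\begin{proof}[Proof of Theorem~\ref{thm:centered}(i)]
Put $\rho=\alpha r<1$ and $1+t=\rho^{-2}$. The set $A=\{z:|I(z)|\le\delta n\}$ is invariant under positive scaling. Use Lemma~\ref{lem:sant}, the bound $h_K(\nu)\le\alpha\|z\|_1$ from~\eqref{eq:slack}, and then the substitution $z\mapsto\rho z$. This gives
\begin{align*}
e^{\eps n}&\ge\rho^{-2(1-\delta)n}\,\EE\big[\mathbf 1_A(\Gamma)e^{-t\alpha\|\Gamma\|_1}\big]\\
&=\rho^{-(1-2\delta)n}\,\EE\Big[\mathbf 1_A(\Gamma)\exp\Big((1-\rho^2)\big(\tfrac12\|\Gamma\|^2-\tfrac1r\|\Gamma\|_1\big)\Big)\Big].
\end{align*}
Let $2\xi=\ell(\rho)-\eps-2\delta\log(1/\rho)$, which is positive by assumption. By Chernoff's bound, the set
$$B=\big\{z:\ \tfrac12\|z\|^2-\tfrac1r\|z\|_1\ge-(\tfrac12+\xi)n\big\}$$
has measure at least $1-e^{-c'n}$ for some $c'=c'(\xi)>0$. Restricting the last expectation to $B$ gives $\gamma_n(A\cap B)\le e^{-\xi n}$. Hence $\gamma_n(A)\le e^{-\xi n}+e^{-c'n}$.
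\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centered}(iii)]
We have $x_i\nu_i\le\alpha\sign(\Gamma_i)\nu_i$. Indeed, this is clear if $\lambda_i=0$ or if $\lambda_i$ has the sign of $\Gamma_i$. In the remaining case the left side is negative and the right side is positive.

Condition on all coordinates except $\Gamma_i$. By Lemma~\ref{lem:cell} and $R(|u|)\le1/r$, the conditional expectation of $\sign(\Gamma_i)\nu_i$ is
$$\int_{\tau^-}^{\tau^+}\bP(|u|)\,du\le\frac1r\int_{\tau^-}^{\tau^+}\varphi(u)\,du.$$
The last integral is the conditional probability that $i\notin I$. Thus $\EE h_K(\nu)\le\frac\alpha r\,\EE[n-|I|]$. Lemma~\ref{lem:sant} and Jensen's inequality now give
$$\log\frac1{\gamma_n(K)}\ge\Big(\log(1+t)-\frac{t\alpha}r\Big)\EE[n-|I|].$$
Taking $1+t=r/\alpha$ completes the proof.
\end{proof}

\end{document}
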